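\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A criterion and a gap in the Li--Lin problem]{A solvability criterion and a gap phenomenon in the Li--Lin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be the set of $\la>0$ for which
\[
-\Delta u=|x|^{-s_2}u^{2^*(s_2)-1}-\la|x|^{-s_1}u^{p-1}
\]
has a positive solution in $H^1_0(\Om)$. Here $\Om\subset\R^N$ is bounded, $0\in\partial\Om$, $0\le s_1<s_2<2$ and $2^*(s_2)<p<2^*(s_1)$. Put $p_\sharp=2^*(s_1)-\frac2{N-2}$. He and Lv showed that $\La=(0,\infty)$ if $p<p_\sharp$ and the mean curvature $H(0)$ is negative, and that $\La$ is bounded if $p\ge p_\sharp$. We prove that, for boundaries of class $C^{2,1}$ near $0$, their two conditions are also necessary: in every other case $\La$ is bounded. This follows from a criterion for $C^{1,\alpha}$ boundaries which needs no homogeneous leading term. We then show that $\La$ need not be an interval. For every $p\ge p_\sharp$ there is a smooth domain, diffeomorphic to a ball and with $H(0)<0$, on which solutions exist for small $\la$, disappear, and reappear for larger $\la$. The main tools are a quantitative symmetry estimate for solutions of arbitrary energy and a Pohozaev identity on a ball with a thin returning horn.
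\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $N\ge3$, write $2^*(s)=\frac{2(N-s)}{N-2}$, and let
\[
0\le s_1<s_2<2,\qquad q:=2^*(s_2)<p<2^*(s_1).
\]
On a bounded domain $\Om\subset\R^N$ with $0\in\partial\Om$ we study
\begin{equation}\label{eq:P}
-\Delta u=|x|^{-s_2}u^{q-1}-\la|x|^{-s_1}u^{p-1},\qquad u>0\ \text{in}\ \Om,\qquad u\in H^1_0(\Om).\tag{$P_\la$}
\end{equation}
Our subject is the set
\[
\La=\La(\Om):=\{\la>0:\eqref{eq:P}\ \text{has a solution}\}
\]
and its supremum $\la^*\in[0,\infty]$. We use the notation
\[
a:=\frac{N-2}2,\quad \Phi_u:=|x|^au,\quad \theta:=a(2^*(s_1)-p)\in(0,2),\quad p_\sharp:=2^*(s_1)-\frac2{N-2},
\]
so that $p<p_\sharp$ means $\theta>1$.

The solvability of \eqref{eq:P} was raised by Li and Lin \cite{LL}. For negative mean curvature $H(0)$, Cerami, Zhong and Zou \cite{CZZ} showed that $\La$ contains all small $\la$, and almost all $\la$ if $p<p_\sharp$; see also \cite{XZZ}. Tang and Tang \cite{TT1} produced very weak solutions for every $\la\in(0,\la^*)$ in a range of $p$ close to $2^*(s_1)$, which Yang \cite{Y} later enlarged. They also proved that $\La$ is empty if $\Om$ is starshaped with respect to $0$ \cite{TT2}. The closest work to ours is that of He and Lv \cite{HL} on boundaries of class $C^{1,\alpha}$ near $0$. They prove that $\la^*<\infty$ if $\theta\le\alpha$, and that $\La=(0,\infty)$ if $\theta>\alpha$ and the boundary has a homogeneous leading term of degree $1+\alpha$ with negative spherical mean. Tang and Lv extended the first statement to sign-changing solutions \cite{TL1} and reproved the second one for $C^2$ domains \cite{TL2}.

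These results leave two basic questions. Can $\La$ be unbounded when $p<p_\sharp$ and $H(0)\ge0$? And when $\La$ is bounded and $H(0)<0$, is it an interval, as the continuation theorem of \cite{TT1} suggests? We answer both.

\begin{theorem}\label{thm:smooth}
Let $\partial\Om$ be of class $C^{2,1}$ near $0$. Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\la^*=\infty$;
\item $\La=(0,\infty)$;
\item $p<p_\sharp$ and $H(0)<0$.
\end{enumerate}
\end{theorem}

The new implication is (a)$\Rightarrow H(0)<0$. It includes boundaries with $H(0)=0$ and nonzero second fundamental form, and it assumes neither an energy bound nor any regularity away from $0$. It comes from a statement about rougher boundaries. For $0<\alpha\le1$, consider the hypothesis
\begin{itemize}[leftmargin=3.2em]
\item[$(H_\alpha)$] In suitable coordinates $\Om\cap B_{8r_0}=\{x_N>h(x')\}\cap B_{8r_0}$, where $h(0)=0$, $\nabla h(0)=0$ and $|\nabla h(x')-\nabla h(y')|\le K|x'-y'|^\alpha$ on $\R^{N-1}$.
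\end{itemize}
The relevant quantity is the mean angle by which the boundary drops below its tangent plane,
\[
m(r):=-\frac1{r|S^{N-2}|}\int_{S^{N-2}}h(r\sigma)\,d\sigma .
\]
For $C^2$ boundaries $m'(0)=-\frac12H(0)$, where $H(0)=\Delta h(0)/(N-1)$.

\begin{theorem}\label{thm:rough}
Assume $(H_\alpha)$ and let $\vartheta=\min\{\theta,2\alpha\}$. The inequalities below are required for small $r>0$ and some constants $c,C>0$.
\begin{enumerate}[label=(\roman*)]
\item If $m(r)\ge-Cr^\vartheta$ and $\limsup_{r\to0}r^{-\vartheta}\int_1^2m(rt)\,dt=\infty$, then $\La=(0,\infty)$.
\item If $\theta<2\alpha$ and $\int_0^r(m')_+\le Cr^\theta$, then $\la^*<\infty$.
\item If $m'(r)\le-cr^{\beta-1}$ for some $\beta\in(0,2\alpha)$, then $\la^*<\infty$.
\end{enumerate}
In particular, if $\theta<2\alpha$ (which always holds for $\alpha=1$) and $m$ is monotone near $0$, then
\[
\la^*=\infty\iff\La=(0,\infty)\iff\limsup_{r\to0}r^{-\theta}m(r)=\infty .
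\]
\end{theorem}

Parts (i) and (ii) contain the two parts of \cite[Theorem 1.1]{HL}. Indeed, a leading term with negative mean gives $m(r)\sim cr^\alpha$, and the bound $|m'|\le Cr^{\alpha-1}$ makes the hypothesis of (ii) automatic when $\theta\le\alpha$. Part (iii) shows that a leading term with positive mean forces $\la^*<\infty$ for every $p$.

The second question has a negative answer in the whole range $p\ge p_\sharp$.

\begin{theorem}\label{thm:gap}
There are bounded $C^\infty$ domains $\Om$, diffeomorphic to a ball, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For any admissible exponents, $\Om$ can be chosen so that $H(0)>0$, $\La\ne\emptyset$ and $\inf\La>0$.
\item For any $p\ge p_\sharp$ and any compact interval $J\subset(0,\infty)$, $\Om$ can be chosen so that $H(0)<0$ and $\La\cap J=\emptyset$, while $\La$ contains all small $\la>0$ and a nondegenerate interval to the right of $J$.
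\end{enumerate}
\end{theorem}

Thus $\La$ is an interval for every smooth domain with $H(0)<0$ if and only if $p<p_\sharp$. It also follows that, for $p<2^*(s_1)$, the continuation theorem of \cite{TT1} is false in $H^1_0(\Om)$.

We briefly describe the proofs and their sources. As in \cite{HL}, we use a Pohozaev identity at a fixed radius and the scale $\rho$ beyond which $\Phi_u$ is small. The boundary term in this identity is $O(\rho^\alpha)$. We compute it up to an error $O(\rho^{2\alpha-\ep})$ by showing that $u$ is almost axially symmetric at all scales at once. The key is an explicit supersolution for the linearized half-space equation (Lemma \ref{lem:linear}), which makes a classification of the limit profiles unnecessary. For families of bounded energy, the passage from symmetry of the profile to the mean curvature goes back to \cite{GR}; see also \cite{GMR}. The existence proof follows \cite{CZZ,HL}.

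For Theorem \ref{thm:gap} we attach to a ball a thin horn which leaves it and then returns towards the origin. For large $\la$ the bend of the horn is a barrier that traps a solution, which we find by the penalization method of \cite{DF}. For small $\la$ solutions are excluded by a vector field that runs along the horn. Vector fields adapted to thin tubes were used for supercritical problems in \cite{MP}, and weighted energy estimates based on the angular Poincar\'e inequality appear in \cite{TL1}.

\section{Preliminaries}

Put $L(x)=\la|x|^\theta$ and $d(x)=\operatorname{dist}(x,\partial\Om)$. The right-hand side of \eqref{eq:P} is
\[
f(x,u)=|x|^{-2}\big(\Phi_u^{q-2}-L\Phi_u^{p-2}\big)u .
\]
We write $A(u,B_r)=\int_{\Om\cap B_r}|x|^{-s_1}u_+^p$, $A(u)=\int_\Om|x|^{-s_1}u_+^p$, $B(u)=\int_\Om|x|^{-s_2}u_+^q$,
\begin{gather*}
I_\la(u)=\frac12\|\nabla u\|_2^2+\frac\la pA(u)-\frac1qB(u),\\
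P_\la(r,u)=\int_{\Om\cap\partial B_r}\Big[r|\partial_ru|^2-\frac r2|\nabla u|^2+au\,\partial_ru+\frac{r^{1-s_2}}qu^q-\frac{\la r^{1-s_1}}pu^p\Big].
\end{gather*}
The Kelvin transform $u^\star(y)=|y|^{2-N}u(y/|y|^2)$ satisfies $\Phi_{u^\star}(y)=\Phi_u(y/|y|^2)$ and preserves the equation
\begin{equation}\label{eq:pure}
-\Delta W=|y|^{-s_2}W^{q-1}.
\end{equation}
In the variables $(\log r,\sigma)$ one has
\[
P_0(r,u)=\int\Big[\frac12(r\partial_r\Phi_u)^2-\frac12|\nabla_\sigma\Phi_u|^2-\frac{a^2}2\Phi_u^2+\frac1q\Phi_u^q\Big]d\sigma,
\]
and hence $P_0(r,u^\star)=P_0(1/r,u)$.

Let $\la_1(r)\ge0$ be the first Dirichlet eigenvalue of $\{\sigma\in S^{N-1}:r\sigma\in\Om\}$. The radial Hardy inequality gives
\begin{equation}\label{eq:hardy}
\int_\Om|\nabla\phi|^2\ge\int_\Om\big(a^2+\la_1(|x|)\big)\frac{\phi^2}{|x|^2},\qquad\phi\in H^1_0(\Om).
\end{equation}
For a hemisphere $a^2+\la_1=N^2/4\ge9/4$. Under $(H_\alpha)$ we therefore decrease $r_0$, depending only on $N,\alpha,K$, so that $K(8r_0)^\alpha\le\frac18$ and $a^2+\la_1(r)\ge2$ for $r<8r_0$. On the graph, the outer normal satisfies
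\begin{equation}\label{eq:xnu}
x\cdot\nu=\frac{x'\cdot\nabla h-h}{\sqrt{1+|\nabla h|^2}}=O(|x|^{1+\alpha}).
\end{equation}
We quote three groups of known facts.

\begin{lemma}[{\cite[Lemmas 2.1--2.3]{HL}}]\label{lem:basic}
Let $u$ solve \eqref{eq:P}. Then $u$ is bounded, $\sup\Phi_u^{q-2}\ge a^2$, and
\begin{equation}\label{eq:KO}
\Phi_u\le C\big(L^{-\frac1{p-q}}+L^{-\frac1{p-2}}\big),
\end{equation}
where $C$ depends only on $N$ and the exponents. Under $(H_\alpha)$, $u\in C^1(\overline\Om\cap B_{4r_0})$ and, for $r\le r_0$,
\begin{equation}\label{eq:poh}
\frac{\la\theta}pA(u,B_r)+\frac12\int_{\partial\Om\cap B_r}(x\cdot\nu)|\partial_\nu u|^2=-P_\la(r,u).
\end{equation}
\end{lemma}

The proof of \eqref{eq:KO} is a Keller--Osserman comparison in the ball $B(x,|x|/2)$. It uses only that $0\le u\in H^1_0(\Om)$ is bounded away from the origin and satisfies $-\Delta u\le f(x,u)$. We need it once in this generality.

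\begin{lemma}[{\cite[Lemmas 3.2 and 3.3]{HL}, based on \cite{LZ,Da,BCN}}]\label{lem:liou}
Let $\kappa\ge0$, and let $v\ge0$, $v\not\equiv0$, be a bounded solution of $-\Delta v=v^{q-1}-\kappa v^{p-1}$. If its domain is $\R^N$, then $\kappa>0$ and $v\equiv\kappa^{-1/(p-q)}$. If its domain is $\R^N_+$ and $v=0$ on the boundary, then $\partial_Nv>0$.
\end{lemma}

Let $\mu$ be the infimum of $\int|\nabla\phi|^2$ over $\phi\in D^{1,2}_0(\R^N_+)$ with $\int|y|^{-s_2}|\phi|^q=1$, and let $\Theta=(\frac12-\frac1q)\mu^{q/(q-2)}$.

\begin{lemma}[{\cite{Eg,GR}, \cite[Lemmas 4.1 and 4.5]{HL}}]\label{lem:w}
The constant $\mu$ is attained by a positive function $w=w(|y'|,y_N)\in C^1(\overline{\R^N_+})$. It solves $-\Delta w=\mu|y|^{-s_2}w^{q-1}$, and
\[
w\le Cy_N(1+|y|)^{-N},\qquad|\nabla w|\le C(1+|y|)^{-N}.
\]
Under $(H_\alpha)$, if $v_k\rightharpoonup0$ in $H^1_0(\Om)$, then $\mu\limsup B(v_k)^{2/q}\le\limsup\|\nabla v_k\|_2^2$.
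\end{lemma}

\section{Uniform estimates}

For a fixed domain, case (a) below is \cite[Proposition 3.1]{HL}. We also need varying domains and $\la\to0$, so we give a shortened form of their connectedness argument which covers both cases.

\begin{proposition}\label{prop:univ}
Let $u_n$ solve $(P_{\la_n})$ in domains $\Om_n$ satisfying $(H_\alpha)$ with the same $K$ and $r_0$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $\inf\la_n>0$, or
\item $\la_n\to0$, and $\Om_n$ agrees with a fixed smooth bounded domain outside a ball $B_{\ep_n}$ with $\ep_n\to0$.
\end{enumerate}
Then the functions $\Phi_{u_n}$ are uniformly bounded.
\end{proposition}

\begin{proof}
Suppose that $\sup\Phi_{u_n}\to\infty$. In case (a), \eqref{eq:KO} bounds $\Phi_{u_n}$ outside any fixed ball. So in both cases the supremum is attained at some $x_n\in\Om_n$. By \eqref{eq:KO}, $L_n(x_n)\to0$; in case (a) this gives $x_n\to0$. Set
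\[
G_n=L_n^{\frac1{p-q}}\Phi_{u_n},\qquad \ell_n(x)=|x|L_n(x)^{\frac{q-2}{2(p-q)}}.
\]
By \eqref{eq:KO}, $G_n\le C$ wherever $L_n\le1$.

\emph{Step 1.} If $L_n(y_n)\to0$ and $d_n(y_n)/\ell_n(y_n)\to\infty$, then every limit point of $G_n(y_n)$ is $0$ or $1$. Indeed, $\ell_n(y_n)=o(|y_n|)$, and the functions $L_n(y_n)^{1/(p-q)}|y_n|^au_n(y_n+\ell_n(y_n)z)$ subconverge to a bounded solution of $-\Delta v=v^{q-1}-v^{p-1}$ in $\R^N$. Lemma \ref{lem:liou} applies.

\emph{Step 2.} Let $t_n=|x_n|\Phi_{u_n}(x_n)^{-(q-2)/2}=o(|x_n|)$. The functions $u_n(x_n+t_nz)/u_n(x_n)$ subconverge, in $C^1_{\rm loc}$ up to the boundary, to a solution of
\[
-\Delta v=v^{q-1}-\kappa v^{p-1},\qquad 0\le v\le1=v(0),\qquad\kappa=\lim G_n(x_n)^{p-q}.
\]
Its domain is $\R^N$, or a half-space on whose boundary $v=0$. Since $v$ has an interior maximum, Lemma \ref{lem:liou} excludes the half-space and gives $\kappa=1$. Hence $G_n(x_n)\to1$ and $t_n/\ell_n(x_n)\to1$, so that $d_n(x_n)/\ell_n(x_n)\to\infty$.

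\emph{Step 3.} There is a path from $x_n$ to $0$ along which
\[
|x|\le C|x_n|,\qquad d_n(x)/|x|\ge c\,d_n(x_n)/|x_n| .
\]
If $|x_n|\le r_0$, go vertically to $x_n+|x_n|e_N$ and then straight to $0$. Otherwise we are in case (b): follow the inner normal into a fixed compact connected subset of the smooth domain, move in that set to $r_0e_N$, and descend the axis.

Along this path $L_n\to0$ and $d_n/\ell_n\to\infty$ uniformly. Since $u_n$ is bounded, $G_n$ tends to $0$ at the origin. So $G_n=\frac12$ somewhere on the path, contrary to Step 1.
\end{proof}

In the rest of this section we assume $(H_\alpha)$ and $\Phi_u\le M$. Constants depend only on $N$, the exponents, $\alpha,K,r_0$ and $M$. By \eqref{eq:KO} where $L\ge1$, and trivially elsewhere,
\begin{equation}\label{eq:pot}
\Phi_u^{q-2}+L\Phi_u^{p-2}\le C .
\end{equation}
Thus $-\Delta u=Vu$ with $|V|\le C|x|^{-2}$. The estimates of \cite[Chapter 8]{GT} on rescaled annuli then give $|\nabla u|\le C|x|^{-N/2}$ in $\Om\cap B_{4r_0}$. As in \cite{HL}, we introduce the outer scale of $u$, together with a decay profile:
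\[
\rho=\rho(u):=\sup\{|x|:\Phi_u(x)^{q-2}\ge\tfrac18\},\qquad E(r):=\min\{1,(\rho/r)^{5/4}\}.
\]
The set in the definition of $\rho$ is nonempty because $a^2\ge\frac14$. By \eqref{eq:KO}, $\la\rho^\theta\le C$.

\begin{lemma}\label{lem:decay}
There is $\rho_0>0$ such that the following hold if $\rho\le\rho_0$.
\begin{enumerate}[label=(\roman*)]
\item For $r\le2r_0$, the $C^{1,\alpha/2}$ norm of $r^au(r\,\cdot)$ on $r^{-1}\Om\cap(B_2\setminus B_{1/2})$ is at most $CE(r)$.
\item $A(u,B_{r_0})\ge c\rho^\theta$, and $|\partial_\nu u|\ge c\rho^{-N/2}$ on $\partial\Om\cap(B_{2\rho}\setminus B_{\rho/4})$.
\item We have
\begin{equation}\label{eq:balance}
\frac{\la\theta}pA(u,B_{r_0})+\frac12\int_{\partial\Om\cap B_{r_0}}(x\cdot\nu)|\partial_\nu u|^2=O(\rho^{5/2}),
\end{equation}
and $\la\rho^\theta\le C\rho^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\zeta=\chi(x/\rho)\min\{|x|,8r_0\}^{5/4}$, where $\chi$ is a cut-off with $\chi=0$ in $B_1$ and $\chi=1$ outside $B_2$. On the support of $\zeta$ we have $-\Delta u\le\frac18|x|^{-2}u$. Testing with $\zeta^2u$ gives
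\[
\int|\nabla(\zeta u)|^2\le\frac18\int\frac{\zeta^2u^2}{|x|^2}+\frac{25}{16}\int_{B_{8r_0}}\frac{\zeta^2u^2}{|x|^2}+C\rho^{5/2}.
\]
In \eqref{eq:hardy} the coefficient is at least $2$ in $B_{8r_0}$ and at least $\frac14$ outside. Hence $\int\zeta^2u^2|x|^{-2}\le C\rho^{5/2}$. Together with $\Phi_u\le M$, this bounds the $L^2$ norm of $r^au(r\,\cdot)$ on $B_4\setminus B_{1/4}$ by $CE(r)$. Local estimates and \eqref{eq:pot} give (i).

(ii) Along any sequence with $\rho_n\to0$, the functions $\rho_n^au_n(\rho_n\cdot)$ subconverge, after flattening the boundary, in $C^1_{\rm loc}(\overline{\R^N_+}\setminus\{0\})$. The limit $W\ge0$ vanishes on the boundary and solves $-\Delta W=VW$ with $V$ locally bounded. It is nonzero at a point of the unit sphere. The strong maximum principle and Hopf's lemma give both bounds by contradiction.

(iii) By (i) and \eqref{eq:pot}, $P_\la(r_0,u)=O(\rho^{5/2})$, so \eqref{eq:poh} gives \eqref{eq:balance}. By \eqref{eq:xnu}, the boundary integral is at most $C\int_0^{r_0}r^{\alpha-1}E(r)^2dr\le C\rho^\alpha$ in absolute value. Now use (ii).
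\end{proof}

\section{Almost axial symmetry}

By a \emph{profile} we mean a nonnegative solution $W\in C^1(\overline{\R^N_+}\setminus\{0\})$ of \eqref{eq:pure} which vanishes on $\partial\R^N_+\setminus\{0\}$ and has $\Phi_W$ bounded. A profile may be singular at $0$ and may have infinite energy. It is of class $C^2$ up to the boundary away from $0$, and its Kelvin transform is again a profile. The first lemma is an instance of the method of moving spheres; compare \cite{JLX,X}.

\begin{lemma}\label{lem:spheres}
Every profile depends only on $(|y'|,y_N)$ and satisfies $\partial_1W\le0$ for $y_1>0$.
\end{lemma}

\begin{proof}
We may assume that $W>0$. Let $x_0=Te_1$ and $0<t<T$. Let $y^t$ be the inversion of $y$ in $\partial B(x_0,t)$, and put
\[
W_t(y)=(t/|y-x_0|)^{N-2}W(y^t),\qquad D_t=B(x_0,t)\cap\R^N_+ .
\]
Then $-\Delta W_t=(|y-x_0|^2|y^t|/t^2)^{-s_2}W_t^{q-1}$, and
\[
\frac{|y-x_0|^2|y^t|^2}{t^2}=|y|^2-(T^2-t^2)\Big(1-\frac{|y-x_0|^2}{t^2}\Big).
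\]
Hence $-\Delta W_t>|y|^{-s_2}W_t^{q-1}$ in $D_t$.

The function $\phi_t=(W-W_t)_+$ is continuous on $\overline{D_t}$ and vanishes on $\partial D_t$, since the two possible singular points of $W_t$ lie on the flat part, where $W=0$. Where it is positive, $-\Delta\phi_t\le C\phi_t$, with $C$ locally bounded for $t\in[0,T)$. By the maximum principle for sets of small measure \cite{BN}, either $\phi_t\equiv0$ or $|\{\phi_t>0\}|\ge c$.

It follows that $\phi_t\equiv0$ for small $t$. The set of $t$ with $\phi_t\equiv0$ is closed in $(0,T)$. It is also open: for such $t$ the strong maximum principle gives $W<W_t$ in $D_t$, so $|\{\phi_{t'}>0\}|\to0$ as $t'\to t$. Thus $W\le W_t$ in $D_t$ for all $t<T$.

Taking $t=T-\tau$ and letting $T\to\infty$, we get $W(y)\le W(2\tau-y_1,y_2,\dots,y_N)$ for $y_1>\tau>0$. This gives the monotonicity. The symmetry follows by letting $\tau\to0$, because $e_1$ may be any horizontal direction.
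\end{proof}

\begin{lemma}\label{lem:linear}
Let $W$ be a profile, $0<\gamma<1$, and $-C|y|^{-2}\le V\le(q-1)|y|^{-s_2}W^{q-2}$. Let $Z\in C^1(\overline{\R^N_+}\setminus\{0\})$ be a weak solution of $-\Delta Z=VZ$ which vanishes on the boundary and is odd in $y_1$. If $|y|^a|Z|\le\max\{1,|y|^\gamma\}$, then $Z\equiv0$.
\end{lemma}

\begin{proof}
We work in $Q=\{y_1>0,\ y_N>0\}$. Set $\mathcal L=-\Delta-(q-1)|y|^{-2}\Phi_W^{q-2}$ and
\[
J_-=-\partial_1W,\qquad J_+=-(\partial_1W^\star)^\star,\qquad\omega_\pm=y_1|y|^{-\frac N2\pm1},\qquad\omega=\omega_++\omega_- .
\]
By Lemma \ref{lem:spheres}, $J_\pm\ge0$ in $Q$. Differentiating \eqref{eq:pure}, and using the Kelvin invariance and $\omega_-^\star=\omega_+$, we find
\[
\mathcal LJ_\pm=s_2\Phi_W^{q-1}\frac{\omega_\pm}{|y|^2},\qquad
\mathcal L\omega_\pm=\Big(\frac{N^2}4-1-(q-1)\Phi_W^{q-2}\Big)\frac{\omega_\pm}{|y|^2}.
\]
Since $N^2/4-1\ge\frac54$ and $s_2>0$, there is $T>0$ such that
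\[
\tfrac{N^2}4-1-(q-1)t^{q-2}+Ts_2t^{q-1}\ge1\qquad\text{for all }t\ge0 .
\]
Therefore $\Psi=\omega+T(J_++J_-)$ satisfies
\[
\Psi\ge\omega>0,\qquad-\Delta\Psi-V\Psi\ge\mathcal L\Psi\ge|y|^{-2}\omega\qquad\text{in }Q .
\]
By Picone's inequality, $\int|\nabla\phi|^2-V\phi^2\ge0$ for every Lipschitz function $\phi$ which vanishes on $\partial Q$ and has compact support in $\overline Q\setminus\{0\}$.

Gradient estimates and the oddness of $Z$ give $|Z|\le Cy_1|y|^{-N/2}\max\{1,|y|^\gamma\}$ in $Q$. Since $\gamma<1$, it follows that $Z/\Psi\to0$ uniformly at $0$ and at infinity. So $\phi=(Z-\tau\Psi)_+$ is admissible for every $\tau>0$, and
\[
0\le\int_Q|\nabla\phi|^2-V\phi^2\le-\tau\int_Q|y|^{-2}\omega\phi .
\]
Thus $\phi=0$. Letting $\tau\to0$ gives $Z\le0$ in $Q$, and the same argument applies to $-Z$.
\end{proof}

\begin{proposition}\label{prop:sym}
Assume $(H_\alpha)$ and let $0<\gamma<\alpha$. There are $C,\rho_1>0$ with the following property. If $u$ solves \eqref{eq:P} with $\la\ge1$ and $\rho=\rho(u)\le\rho_1$, then $b(x'):=\partial_Nu(x',h(x'))$ satisfies
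\[
|b(x')-b(y')|\le Cr^{-N/2}\min\{r,\rho\}^\gamma\qquad\text{whenever }|x'|=|y'|=r\le r_0 .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:univ}, $\Phi_u\le M$ for all solutions with $\la\ge1$. Put $k(r)=\min\{r,\rho\}^\gamma$ and $\tilde u(y)=u(y+h(y')e_N)$. Then
\[
-\Delta\tilde u=f(y,\tilde u)+g+\dv F\qquad\text{in }B^+_{3r_0},
\]
where $g=f(y+he_N,\tilde u)-f(y,\tilde u)$ and
\[
F=\big(-\partial_N\tilde u\,\nabla h,\ |\nabla h|^2\partial_N\tilde u-\nabla h\cdot\nabla'\tilde u\big).
\]
By \eqref{eq:pot} and Lemma \ref{lem:decay}(i), on $B_2^+\setminus B_{1/2}$ and for $r\le r_0$,
\begin{equation}\label{eq:err}
\|r^{a+2}g(r\,\cdot)\|_\infty+\|r^{a+1}F(r\,\cdot)\|_{C^{\alpha/2}}\le Cr^\alpha E(r)\le Ck(r).
\end{equation}

Let $S$ be the reflection in a hyperplane containing the $y_N$ axis, and let $z=\tilde u-\tilde u\circ S$. Since $f(y,\cdot)$ depends only on $|y|$, we have $-\Delta z=Vz+\hat g+\dv\hat F$. Here $\hat g$ and $\hat F$ satisfy \eqref{eq:err}, and
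\[
-C|y|^{-2}\le V\le(q-1)|y|^{-s_2}\max\{\tilde u,\tilde u\circ S\}^{q-2}.
\]
The number $\mathcal M=\sup_{B^+_{2r_0}}|y|^a|z|/k(|y|)$ is finite, because $u$ is Lipschitz near $0$. We claim that it is bounded independently of $u,\la$ and $S$ when $\rho$ is small.

If not, there is a sequence with $\rho_n\to0$ and $\mathcal M_n\to\infty$. After horizontal rotations, $S$ is the reflection in $\{y_1=0\}$. Choose points $y_n$ at which the quotient is at least $\mathcal M_n/2$, and put $r_n=|y_n|$. Since $|y|^a|z_n|\le CE_n(|y|)$, we have $r_n\to0$.

A subsequence of $r_n^a\tilde u_n(r_n\cdot)$ converges to a profile $W$. Indeed, if $r_n/\rho_n\to\infty$, the limit is $0$ by Lemma \ref{lem:decay}(i). If $r_n/\rho_n$ is bounded, then $\la_nr_n^\theta\to0$ by Lemma \ref{lem:decay}(iii), and the absorption term disappears. By Lemma \ref{lem:spheres}, $W\circ S=W$.

The functions
\[
Z_n(y)=\frac{r_n^az_n(r_ny)}{\mathcal M_nk_n(r_n)}
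\]
satisfy $|y|^a|Z_n|\le\max\{1,|y|^\gamma\}$ and $|Z_n(y_n/r_n)|\ge\frac12$. By \eqref{eq:err}, the inhomogeneous terms in their equations are locally $O(1/\mathcal M_n)$. So a subsequence converges in $C^1_{\rm loc}(\overline{\R^N_+}\setminus\{0\})$, while $r_n^2V_n(r_n\cdot)$ converges locally weak-$*$. The limit is a nonzero function satisfying the hypotheses of Lemma \ref{lem:linear}. This contradiction proves the claim.

The $C^{1,\alpha/2}$ estimate on rescaled half-annuli and \eqref{eq:err} now give $|\nabla z|\le C|y|^{-N/2}k(|y|)$ in $B_{r_0}^+$. Finally $b=\partial_N\tilde u(\cdot,0)$, and any two points with $|x'|=|y'|$ are exchanged by some $S$.
\end{proof}

\section{Finiteness of \texorpdfstring{$\la^*$}{lambda*} and existence for every \texorpdfstring{$\la>0$}{lambda>0}}

\begin{proposition}\label{prop:key}
Under the hypotheses of Proposition \ref{prop:sym},
\begin{equation}\label{eq:key}
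\frac{\la\theta}pA(u,B_{r_0})=\frac{|S^{N-2}|}2\int_0^{r_0}m'(r)\,e(r)\,dr+O(\rho^{\alpha+\gamma}),
\end{equation}
where $0\le e\le CE^2$ on $(0,r_0)$ and $e\ge c$ on $[\rho/2,\rho]$.
\end{proposition}

\begin{proof}
Let $e(r)=r^Nb(re_1)^2$; its bounds come from Lemma \ref{lem:decay}. By \eqref{eq:balance} and \eqref{eq:xnu},
\[
\frac{\la\theta}pA(u,B_{r_0})=\frac12\int_{|x'|<r_0}(h-x'\cdot\nabla h)(1+|\nabla h|^2)\,b^2\,dx'+O(\rho^{5/2}).
\]
We drop $|\nabla h|^2$ and replace $b(x')$ by $b(|x'|e_1)$. By Proposition \ref{prop:sym}, the error is at most
\[
C\int_0^{r_0}\Big[r^{3\alpha-1}E(r)^2+r^{\alpha-1}E(r)\min\{r,\rho\}^\gamma\Big]dr\le C\rho^{\alpha+\gamma}.
\]
The mean of $h-x'\cdot\nabla h$ over $\{|x'|=r\}$ is $r^2m'(r)$, and \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}(ii) and (iii)]
Suppose that there are solutions with $\la\to\infty$. Then $\rho\to0$, since $\la\rho^\theta\le C$, and the left-hand side of \eqref{eq:key} is at least $c\la\rho^\theta$.

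In case (ii), choose $\gamma<\alpha$ with $\alpha+\gamma\ge\theta$. A dyadic decomposition gives
\[
\int_0^{r_0}(m')_+E^2\,dr\le C\sum_{j\ge0}2^{-5j/2}(2^j\rho)^\theta\le C\rho^\theta .
\]
Hence $\la\le C$, a contradiction.

In case (iii), choose $\gamma<\alpha$ with $\alpha+\gamma>\beta$. The right-hand side of \eqref{eq:key} is then at most $-c\rho^\beta+C\rho^{\alpha+\gamma}$. This is negative for small $\rho$, again a contradiction.
\end{proof}

The next lemma isolates the compactness argument of \cite[Section 4]{HL}.

\begin{lemma}\label{lem:mp}
Assume $(H_\alpha)$. If some $v\in H^1_0(\Om)$ satisfies $I_\la(v)<0$ and $\max_{0\le t\le1}I_\la(tv)<\Theta$, then $\la\in\La$.
\end{lemma}

\begin{proof}
Let $\la'>0$, and let $v_k\rightharpoonup v_\infty$ be a Palais--Smale sequence of $I_{\la'}$ at a level $c<\Theta$, with $\|\nabla v_k\|_2^2\to l>0$. If $v_\infty=0$, then $A(v_k)\to0$ and $B(v_k)\to l$. Lemma \ref{lem:w} then gives $c=(\frac12-\frac1q)l\ge\Theta$, which is false. So $v_\infty$ solves $(P_{\la'})$. Moreover $I_{\la'}(v_\infty)\le c$, because the functional
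\[
I_{\la'}(u)-\tfrac12\langle I_{\la'}'(u),u\rangle=(\tfrac12-\tfrac1q)B(u)-\la'(\tfrac12-\tfrac1p)A(u)
\]
is weakly lower semicontinuous.

For $\tau$ near $1$, the functionals $\frac12\|\nabla u\|_2^2+\frac\la pA(u)-\frac\tau qB(u)$ have mountain pass geometry between $0$ and $v$, with levels in $(0,\bar c]$ for a fixed $\bar c<\Theta$. Their first two terms are coercive and $B\ge0$. By Jeanjean's theorem \cite[Theorem 1.1]{J}, for almost every such $\tau$ there is a bounded Palais--Smale sequence at the mountain pass level. The substitution $u\mapsto\tau^{-1/(q-2)}u$ turns the functional into $\tau^{-2/(q-2)}I_{\la'}$, with $\la'=\la\tau^{-(p-2)/(q-2)}$. By the first paragraph, there are $\la_n\to\la$ and solutions $u_n$ of $(P_{\la_n})$ with $\limsup I_{\la_n}(u_n)\le\bar c$.

Proposition \ref{prop:univ} gives $A(u_n)\le C\int_\Om|x|^{\theta-N}$. Therefore
\[
(\tfrac12-\tfrac1q)\|\nabla u_n\|_2^2=I_{\la_n}(u_n)+\la_n(\tfrac1q-\tfrac1p)A(u_n)
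\]
is bounded. It is bounded away from $0$ by $\|\nabla u_n\|_2^2\le B(u_n)$ and the Hardy--Sobolev inequality. The first paragraph thus applies to a subsequence of $(u_n)$, with $\la'=\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}(i)]
Let $\chi\in C_c^\infty(B_{2r_0})$ be a cut-off equal to $1$ on $B_{r_0}$. Define $u_\ep\in H^1_0(\Om)$ and $h_\ep$ by
\[
u_\ep(x)=\ep^{-a}\chi(\tilde x)w(\tilde x/\ep),\quad\tilde x=x-h(x')e_N,\qquad h_\ep(y')=h(\ep y')/\ep .
\]
We have $|h_\ep|/|y'|+|\nabla h_\ep|\le C\ep^\alpha|y'|^\alpha$. Substitute $x=\ep(y+h_\ep(y')e_N)$ and use Taylor's formula. The decay in Lemma \ref{lem:w} gives $A(u_\ep)\le C\ep^\theta$ and
\begin{align*}
\|\nabla u_\ep\|_2^2&=\mu-2J_1+O(\ep^{2\alpha}),&J_1&=\int_{\R^N_+}\partial_Nw\,\nabla'w\cdot\nabla h_\ep,\\
B(u_\ep)&=1-s_2J_2+O(\ep^{2\alpha}),&J_2&=\int_{\R^N_+}|y|^{-s_2-2}y_Nh_\ep w^q,
\end{align*}
with $J_1,J_2=O(\ep^\alpha)$. As in \cite[Lemma 4.2]{HL}, multiply the equation of $w$ by $h_\ep\partial_Nw$ and integrate by parts. This needs no homogeneity and yields
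\[
J_1+\frac12\int_{\R^{N-1}}h_\ep|\partial_Nw|^2\,dy'=\frac{\mu s_2}qJ_2 .
\]
Consequently
\[
\frac{\|\nabla u_\ep\|_2^2}{B(u_\ep)^{2/q}}=\mu-|S^{N-2}|\int_0^\infty m(\ep t)\,t^{N-1}|\partial_Nw(te_1)|^2\,dt+O(\ep^{2\alpha}).
\]
The weight $t^{N-1}|\partial_Nw(te_1)|^2$ is $O(\min\{t^{N-1},t^{-N-1}\})$, and it is positive on $[1,2]$ by Hopf's lemma. Since $m(r)+Cr^\vartheta\ge0$ for small $r$ and $|m(r)|\le Kr^\alpha$ for all $r$, the quotient is at most
\[
\mu+C\ep^\vartheta-c\int_1^2m(\ep t)\,dt .
\]
So there are $\ep_j\to0$ and $M_j\to\infty$ with $\max_{t\ge0}I_0(tu_{\ep_j})\le\Theta-M_j\ep_j^\vartheta$.

Fix $T$ such that $I_0(Tu_\ep)\le-1$ for small $\ep$. For any $\la>0$, the term $\frac\la pA(tu_\ep)$ is at most $C\la\ep^\vartheta$ for $t\le T$. Hence Lemma \ref{lem:mp} applies with $v=Tu_{\ep_j}$ and $j$ large.
\end{proof}

The last assertion of Theorem \ref{thm:rough} follows, because $m(0+)=0$. If $m$ is nonincreasing, then $m\le0$ and (ii) applies. If $m$ is nondecreasing, then $\int_0^r(m')_+=m(r)$ and $\int_1^2m(rt)\,dt\ge m(r)$, so (i) or (ii) applies according as $\limsup r^{-\theta}m(r)$ is infinite or finite.

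\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Here $(H_1)$ holds, $\theta<2$, and $m'(r)=-\frac12H(0)+O(r)$. Under (c), Theorem \ref{thm:rough}(i) gives (b), and (b) implies (a). If (c) fails, then either $\theta\le1$ and $\int_0^r(m')_+\le Cr$, or $H(0)\ge0$ and $\int_0^r(m')_+\le Cr^2$. In both cases Theorem \ref{thm:rough}(ii) shows that (a) fails.
\end{proof}

\section{A gap in the set of parameters}

We build the domain after the inversion $y=x/|x|^2$, which makes the horn straight. Fix
\[
0<\varkappa<\min\Big\{1,\frac{\theta(q-2)}{2(p-q)}\Big\}.
\]
Let $\mathbf e=(e_1+e_N)/\sqrt2$, and write $y=e_N+z\mathbf e+\xi$ with $z\in\R$ and $\xi\perp\mathbf e$. Put
\[
R(z)=|e_N+z\mathbf e|=(1+\sqrt2z+z^2)^{1/2}\ge1/\sqrt2 .
\]
The function $z/R$ has positive derivative for $z>0$. We may therefore fix a smooth $\varphi>0$ on $\R$ with $\varphi'>0$, such that $\varphi=z/R$ for $z\ge1$ and $\varphi$ is a constant multiple of $|z|^{-\varkappa}$ for $z\le-2$. Let $\psi=R\varphi$. Then $\psi(z)=z$ for $z\ge1$, and
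\begin{equation}\label{eq:psi}
\varphi\le C,\qquad R\varphi'\ge c\varphi,\qquad|\psi'|+R|\psi''|\le C\varphi\qquad\text{for }z\le2 .
\end{equation}
For small $\delta>0$ and $\ell\ge10$, consider the tube and the half-space
\[
\mathcal T=\{-\ell<z<2,\ |\xi|<\delta\psi(z)\},\qquad\Pi=\{y_N>2\}.
\]
The tube enters $\Pi$ near $z=\sqrt2$, and $|y|$ is comparable to $R(z)$ on it. Define
\[
Y=\psi(z)\mathbf e+\psi'(z)\xi\quad\text{on }\mathcal T'=\mathcal T\cap\{z<1\},\qquad Y=y-e_N\quad\text{elsewhere}.
\]
The two formulas agree for $z\ge1$.

The three faces of $\mathcal T\cup\Pi$ have the defining functions
\[
F_1=|\xi|/\psi(z)-\delta,\qquad F_2=2-y_N,\qquad F_3=-\ell-z .
\]
Near the respective faces $Y\cdot\nabla F_1=0$, $Y\cdot\nabla F_2<0$ and $Y\cdot\nabla F_3<0$. We round off the two edges, in very small neighbourhoods, by replacing $\min\{F_1,F_2\}$ and $\max\{F_1,F_3\}$ with smoothings that are nondecreasing in both arguments. This produces a smooth domain $D\subset\{|y|>\frac12\}$ with
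\[
Y\cdot\nu\le0\qquad\text{on }\partial D .
\]
Below, $\mathcal T'$ stands for $\mathcal T'\cap D$.

\begin{lemma}\label{lem:horn}
There is $\delta>0$ such that the following holds for every $\ell\ge10$. Let $v\in C^1(\overline D)$ be a nonnegative solution of \eqref{eq:pure} in $D$ with $v=0$ on $\partial D$. If $|y|^av+|y|^{a+1}|\nabla v|$ is bounded and $P_0(r,v)\to0$ as $r\to\infty$, then $v\equiv0$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\delta$, $\ell$ or $v$, except in the error terms at infinity.

\emph{Step 1.} Interpret $\psi'$ as $1$ and $\psi''$ as $0$ outside $\mathcal T'$. Then $DY=\psi'I+\psi''\xi\otimes\mathbf e$ and $\dv Y=N\psi'$. Using $aq=N-s_2$, we find that the field
\[
\mathbf F=(Y\cdot\nabla v+a\psi'v)\nabla v-\tfrac12|\nabla v|^2Y+\tfrac1q|y|^{-s_2}v^qY
\]
satisfies
\[
\dv\mathbf F=g|y|^{-s_2}v^q+\psi''(\xi\cdot\nabla v+av)\,\partial_zv,\qquad g=\frac{s_2}q\Big(\psi'-\frac{Y\cdot y}{|y|^2}\Big).
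\]
Outside $\mathcal T'$ we have $g=\frac{s_2}qy_N|y|^{-2}\ge c|y|^{-2}$. On the axis of $\mathcal T'$ we have $g=\frac{s_2}qR\varphi'$. By \eqref{eq:psi}, $g=\frac{s_2}qR\varphi'+O(\delta\varphi)\ge c\varphi$ throughout $\mathcal T'$ if $\delta$ is small.

On $\partial D$, $\mathbf F\cdot\nu=\frac12(Y\cdot\nu)|\nabla v|^2\le0$. The flux of $\mathbf F$ through $D\cap\partial B_r$ is $P_0(r,v)+O(1/r)$, which tends to $0$. On each cross-section of $\mathcal T'$ we have $|\xi|\le\delta\psi$ and the Poincar\'e inequality $\|v\|_2\le C\delta\psi\|\nabla v\|_2$. Since $\psi|\psi''|\le C\varphi$, the divergence theorem gives
\begin{equation}\label{eq:h1}
\int_Dg|y|^{-s_2}v^q\le C\delta\int_{\mathcal T'}\varphi|\nabla v|^2 .
\end{equation}

\emph{Step 2.} For small $\delta$, the set $D\cap\{y_N=0\}$ lies near $-e_1$, and $D\cap\overline B_2\subset\{y_N>y_1\}$. So every component of $D\cap\partial B_r$ is contained in a hemisphere, and \eqref{eq:hardy} holds on $D$ with the coefficient $N^2/4$.

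Let $\zeta=(2/|y|)^{\varkappa/2}$ on $D\cap\{y_N<0,\ |y|>2\}$, and $\zeta=2/|y|$ on the rest of $D$. This function is Lipschitz, and
\[
|\nabla\zeta|\le\zeta/|y|\quad\text{and}\quad\zeta^2\le Cg\quad\text{in }D,\qquad\varphi\le C\zeta^2\quad\text{in }\mathcal T'.
\]
Test the equation with $\zeta^2v$; a cut-off at radius $r$ contributes $O(r^{-2})$. We obtain
\[
\int_D|\nabla(\zeta v)|^2=\int_D\zeta^2|y|^{-s_2}v^q+\int_D|\nabla\zeta|^2v^2\le C\int_Dg|y|^{-s_2}v^q+\frac4{N^2}\int_D|\nabla(\zeta v)|^2 .
\]
Using the Hardy inequality once more, we get
\[
\int_{\mathcal T'}\varphi|\nabla v|^2\le C\int_D\zeta^2|\nabla v|^2\le C\int_Dg|y|^{-s_2}v^q .
\]
All these integrals are finite. Comparison with \eqref{eq:h1} gives $v\equiv0$ if $\delta$ is small.
\end{proof}

Fix this $\delta$, and let $\Om_0\subset B_2$ be the image of $D$ under the inversion. It is the ball $B(e_N/4,1/4)$ with a horn attached, so it is smooth and diffeomorphic to a ball. Near $0$ its boundary is the graph of $h_0=\frac14-(\frac1{16}-|x'|^2)^{1/2}$.

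Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For small $\ep>0$, define $\Om_\ep$ by replacing $h_0$ near the origin with
\[
h^\ep(x')=\chi(|x'|/\ep)h_0(x')-\ep\big(1-\chi(|x'|/\ep)\big)|x'|^2 .
\]
For fixed $\ell$, these domains satisfy $(H_1)$ with common constants. The mean curvature of $\partial\Om_\ep$ at $0$ is $-2\ep$. With $r=|x'|$ we have $(h_0/r)'\ge2$, and hence $(h^\ep/r)'\ge2\chi-\ep(1-\chi)$. By \eqref{eq:xnu}, on $\partial\Om_\ep\cap B_{r_0}$,
\begin{equation}\label{eq:sign}
x\cdot\nu\ge-\ep|x|^2\ \text{ everywhere},\qquad x\cdot\nu\ge c|x|^2\ \text{ where }|x'|\ge\ep .
\end{equation}
This also holds for $\ep=0$.

\begin{lemma}\label{lem:trap}
There are $\la_+>0$ and $\ell\ge10$ such that $[\la_+,2\la_+]\subset\La(\Om_\ep)$ for all small $\ep\ge0$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset\Om_\ep$ be the image of $\mathcal T'\cap\{z<0\}$. It has positive distance from $0$. Its relative boundary $\Sigma$ in $\Om_\ep$ is the image of the disc $\{z=0\}$ and lies in $\{\frac34<|x|<2\}$.

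Fix $c_*>0$ such that $\bar u=c_*|x|^{-a/2}$ satisfies $\Phi_{\bar u}^{q-2}\le\frac18$ in $B_2$. We have $\bar u\in H^1(B_2)$ and $-\Delta\bar u=\frac34a^2|x|^{-2}\bar u\ge\frac18|x|^{-2}\bar u$. Choose $\la_+$, depending only on $N$ and the exponents, so that for $\la\ge\la_+$ the bound \eqref{eq:KO} implies $u\le\bar u/2$ on $\{\frac12\le|x|\le2\}$.

Let $\la\in[\la_+,2\la_+]$. On $\Om_\ep\setminus\mathcal R$, replace the source $|x|^{-s_2}u_+^{q-1}$ with
\[
\min\{|x|^{-s_2}u_+^{q-1},\ \tfrac18|x|^{-2}u_+\},
\]
and call the resulting functional $\tilde I$. Since $p>q$ and $\frac18<a^2$, it is coercive. It is also weakly lower semicontinuous: subtracting $\frac1{16}\int_{\Om_\ep\setminus\mathcal R}|x|^{-2}u^2$ from $\frac12\|\nabla u\|_2^2$ leaves a positive quadratic form, the source term on $\mathcal R$ is compact, and the remaining integrands are nonnegative. Let $u\ge0$ be a minimizer.

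We show that $u\ne0$ for large $\ell$. The set $\mathcal R$ contains a ball $B(x_1,\varsigma|x_1|)$, where $|x_1|$ is comparable to $1/\ell$ and $\varsigma=c\delta\ell^{-\varkappa}$. Take a fixed bump function $\phi$ on the unit ball. Then
\[
\tilde I\Big(t|x_1|^{-a}\phi\Big(\frac{x-x_1}{\varsigma|x_1|}\Big)\Big)\le\varsigma^N\big(C\varsigma^{-2}t^2-ct^q+C\la\ell^{-\theta}t^p\big).
\]
For $t=C'\varsigma^{-2/(q-2)}$ with $C'$ large, this is negative provided that $\la\le c\ell^\theta\varsigma^{2(p-q)/(q-2)}$. By the choice of $\varkappa$, the last bound tends to infinity with $\ell$. We fix $\ell$ so that it exceeds $2\la_+$.

The minimizer satisfies $-\Delta u\le f(x,u)$. It is bounded away from the origin, because $q<2^*(0)$. So \eqref{eq:KO} holds, and $u<\bar u$ near $\Sigma$. Therefore $\phi_1=(u-\bar u)_+1_{\Om_\ep\setminus\mathcal R}$ belongs to $H^1_0(\Om_\ep)$. Testing with it gives $\int|\nabla\phi_1|^2\le\frac18\int|x|^{-2}\phi_1^2$, whence $\phi_1=0$. Thus $\Phi_u^{q-2}\le\frac18$ outside $\mathcal R$, and the truncation is inactive. By the strong maximum principle $u>0$, so $u$ solves \eqref{eq:P}.
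\end{proof}

From now on $\ell$ is fixed as well.

\begin{lemma}\label{lem:none}
There is $\la_-\in(0,\la_+)$ such that $\La(\Om_0)\cap(0,\la_-]=\emptyset$. If $\theta\le1$, it can be chosen so that also $\La(\Om_\ep)\cap[\sqrt\ep,\la_-]=\emptyset$ for $0<\ep\le\la_-^2$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_n$ of $(P_{\la_n})$ in $\Om_{\ep_n}$ with $\la_n\to0$ and $0\le\ep_n\le\la_n^2$, where $\ep_n=0$ unless $\theta\le1$. By Proposition \ref{prop:univ}(b), $\Phi_{u_n}\le M$. Let $\rho_n=\rho(u_n)$.

Suppose that $\rho_n\ge c>0$ along a subsequence. A further subsequence converges in $C^1_{\rm loc}(\overline{\Om_0}\setminus\{0\})$ to a solution $u\not\equiv0$ of \eqref{eq:pure} with $|x|^au+|x|^{a+1}|\nabla u|\le C$. By \eqref{eq:poh} and \eqref{eq:xnu}, $|P_{\la_n}(r,u_n)|\le C(\la_nr^\theta+r)$. Hence $P_0(r,u)=O(r)$, and $u^\star$ contradicts Lemma \ref{lem:horn}.

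So $\rho_n\to0$, and Lemma \ref{lem:decay} applies with constants independent of $n$. By \eqref{eq:balance} and \eqref{eq:sign},
\[
c\la_n\rho_n^\theta+\frac12\int_{\partial\Om_{\ep_n}\cap B_{r_0}}(x\cdot\nu)_+|\partial_\nu u_n|^2\le C\ep_n\rho_n+C\rho_n^{5/2}.
\]
If $\rho_n\ge4\ep_n$, the boundary integral is at least $c\rho_n$, by \eqref{eq:sign} and Lemma \ref{lem:decay}(ii). This is impossible for large $n$. If $\rho_n<4\ep_n$, then $\theta\le1$, and division by $\rho_n$ gives $\la_n\le C\ep_n\le C\la_n^2$. This is impossible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemmas \ref{lem:trap} and \ref{lem:none}, the domain $\Om_0$ satisfies (i).

Now let $\theta\le1$ and let $\ep>0$ be small. The set $\La(\Om_\ep)$ misses $[\sqrt\ep,\la_-]$ and contains $[\la_+,2\la_+]$. It also contains all small $\la$ by \cite[Theorem 1.5]{CZZ}, because the mean curvature at $0$ is negative. The substitution $u\mapsto t^{-a}u(\cdot/t)$ shows that $\La(t\Om)=t^{-\theta}\La(\Om)$. Choose $\ep$ with $\la_-/\sqrt\ep\ge\max J/\min J$, and $t$ with $t^{-\theta}\la_-=\max J$. Then $t\Om_\ep$ satisfies (ii).
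\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:smooth} works for boundaries of class $C^{2,\gamma}$ with $\gamma\ge\theta-1$, and this exponent is optimal. If $0<\gamma<\theta-1$ and $h=-|x'|^{2+\gamma}$ near $0$, then $H(0)=0$, but $\La=(0,\infty)$ by Theorem \ref{thm:rough}(i).

Formula \eqref{eq:key} also locates the solutions in case (c) of Theorem \ref{thm:smooth}. Its two sides are comparable to $\la\rho^\theta$ and to $\rho$. So, for large $\la$, every solution has $\rho(u)$ comparable to $\la^{-1/(\theta-1)}$.

We do not decide whether a finite $\la^*$ is always attained, which is the question of \cite[Remark 5.6]{HL}. Theorem \ref{thm:rough} also leaves out some boundaries of low regularity, for instance certain ones with oscillating $m$, and our results do not treat the endpoint $p=2^*(s_1)$.
\end{remark}

\end{document}
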